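# The driven-dissipative Bose-Hubbard dimer: a coupling threshold for chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor of 1.28, how strongly the two sites of the mean-field driven-dissipative Bose-Hubbard dimer must be coupled for chaos to exist at large detuning. The result holds throughout a wedge of the drive-detuning plane that scales like the region of bistability. If the tunneling rate $J$ and the loss rate $\gamma$ satisfy $|J|<0.5\gamma$, we prove that there are no periodic orbits and that the topological entropy is zero. If $|J|\ge0.64\gamma$, we prove that there are horseshoes, for either sign of $J$. The chaotic orbits consist of phase slips, which the two cavities can perform in any prescribed order, so that localized and non-localized chaos coexist.

---

The Bose-Hubbard dimer is the smallest system in which tunneling competes with on-site interaction. With coherent drive and loss it describes two coupled Kerr cavities. Its mean-field limit predicts multistability and spontaneous symmetry breaking [1,2], and the latter has been observed in photonic crystal nanocavities [3].

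Giraldo, Krauskopf, Broderick, Levenson and Yacomotti [4] computed the phase diagram of this limit for the rescaled couplings $\kappa=\pm3.5$, and found chaotic attractors near Shilnikov bifurcations. A later study for $\kappa=2$ traced the organization of chaos to a homoclinic flip bifurcation and a Bykov T-point [5]. Chaos has also been found under asymmetric driving [6]. These results on chaos are numerical and concern particular couplings. They do not say which couplings admit chaos, although the coupling is the parameter that is fixed when a device is fabricated.

In this work we prove that chaos exists for every $|\kappa|\ge1.28$, including all three values above, in an unbounded region of the drive-detuning plane. We also prove that in a region of the same form it is impossible for $|\kappa|<1$. Several ingredients have precedents. The pendulum scaling near a resonant circle was used by Kovačič and Wiggins [7], whose method was applied to parametrically driven resonators in [8]. Separatrix maps are classical [9], and the double loops of two weakly coupled pendula were studied in [10]. Energy balance in weakly damped systems with homoclinic orbits appears in [11,12], and the control of a neutral coordinate by discrete choices is the idea behind blenders [13].

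For repulsive interaction, the model in the normalization of [4] is

$$
\begin{aligned}
\dot A&=-A+i(\delta+|A|^2)A+i\kappa B+f,\\
\dot B&=-B+i(\delta+|B|^2)B+i\kappa A+f,
\end{aligned}\tag{1}
$$

with drive $f$, detuning $\delta$ and coupling $\kappa=-2J/\gamma$. The total intensity $n=|A|^2+|B|^2$ obeys $\dot n\le-n+2f^2$, so there is a compact global attractor. We write $h_{\rm top}$ for the topological entropy on it.

As $\delta\to-\infty$, the symmetric equilibria are bistable for $f$ between about $|\delta|^{1/2}$ and $2(|\delta|/3)^{3/2}$. We work in the wedge

$$
\delta<0,\qquad K|\delta|^{1/2}\le f\le|\delta|^{3/2}/K, \tag{2}
$$

where $K$ is large, and introduce

$$
\mu=\frac{|\delta|^{1/2}}{f},\qquad \nu=\frac{(2f)^{1/2}}{|\delta|^{3/4}},\qquad \varepsilon=\frac1{|\delta|}=\frac{\mu\nu^2}{2}. \tag{3}
$$

Then (2) means $\mu\le1/K$ and $\nu^2\le2/K$. No relation between $\mu$ and $\nu$ is assumed. Below, $C$ and $c$ are positive constants that depend only on $\kappa$, and $o(1)$ tends to zero as $K\to\infty$, uniformly in the wedge.

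Put $(A,B)=-i|\delta|^{1/2}(a_1,a_2)$, and let a prime denote the derivative in $\tau=\nu|\delta|t$. With $\{j,k\}=\{1,2\}$, system (1) becomes

$$
\nu a_j'=X(a_j)+\varepsilon(-a_j+i\kappa a_k), \tag{4}
$$

where $X=i\,\partial H/\partial\bar a$ and $H(a)=\frac12(|a|^2-1)^2+\nu^2\operatorname{Re}a$. Near the unit circle we write $a_j=\rho_je^{-ix_j}$ with $\rho_j^2=1-\nu y_j$. The variables $z_j=(x_j,y_j)$ satisfy

$$
\begin{aligned}
x_j'&=y_j-\frac{\nu}{2\rho_j}\big[\cos x_j+\mu\kappa\rho_k\cos(x_j-x_k)\big],\\
y_j'&=\rho_j\sin x_j+\mu\big[\rho_j^2+\kappa\rho_j\rho_k\sin(x_j-x_k)\big].
\end{aligned}\tag{5}
$$

Each cavity is thus close to a pendulum $x''=\sin x$, subject to a torque $\mu$, a coupling $\mu\kappa$ and a damping $\mu\nu$. The forward separatrix of the pendulum is $q(\tau)=4\arctan e^\tau$. The energy exchanged by two pendula that follow it with a delay $s$ is measured by

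$$
W(s)=\int_{-\infty}^{\infty}q'(\tau)\sin\big(q(\tau)-q(\tau-s)\big)\,d\tau,\qquad \kappa_*=\frac{2\pi}{\max_{s>0}W(s)}. \tag{6}
$$

We evaluate $W$ below and show that $\kappa_*<1.28$.

**Theorem.** *For each $\kappa$ with $|\kappa|<1$ or $|\kappa|>\kappa_*$ there is a $K$ such that the following holds at every point of the wedge (2).*

*(a) If $|\kappa|<1$, every invariant probability measure of (1) is carried by equilibria. In particular, there are no periodic orbits and $h_{\rm top}=0$.*

*(b) If $|\kappa|>\kappa_*$, there is a compact invariant set $\Omega$ with a cross-section whose return map has as a factor the full shift on the four symbols $(j,b)\in\{1,2\}\times\{+,-\}$. From crossing $n$ to the next, cavity $j_n$ slips: its phase $x_{j_n}$ moves from $(0,2\pi)$ to $(2\pi,4\pi)$, while the other phase stays in $(0,2\pi)$. Moreover, system (1) has a horseshoe, and*

$$
h_{\rm top}\ge c\,\frac{f/|\delta|^{1/2}}{\log\big(f/|\delta|^{1/2}\big)} .
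$$

We begin with weak coupling, $|\kappa|<1$. Let $\Lambda$ be the support of an ergodic measure, and let $\langle\cdot\rangle$ denote the average. The time derivative of a smooth function has zero average, and it vanishes wherever the function is extremal on $\Lambda$. Write $a=re^{i\theta}$ for one of the two fields and $b$ for the other. From (4),

$$
H(a)'=-\mu\nu\big[\operatorname{Im}(\bar aX)+\kappa\operatorname{Re}(\bar bX)\big]
=-2\varepsilon\big[\operatorname{Im}(\bar aa')+\kappa\operatorname{Re}(\bar ba')\big], \tag{7}
$$

where $X=X(a)$.

The function $H$ has a saddle $a_*=1+O(\nu^2)$ on the real axis, with value $H_*$. The set $\mathcal C=\{H\le H_*\}$ is a crescent, pinched at $a_*$, on which $r=1+O(\nu)$. Its complement consists of an inner and an outer region.

**Lemma 1.** *Each cavity is either bright, meaning $a\in\mathcal C\setminus\{a_*\}$ on all of $\Lambda$, or dark, meaning $|a|\le C\nu$ on all of $\Lambda$.*

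*Proof.* The radial component of $X$ is $\frac12\nu^2\sin\theta$, and its angular component is $X_\theta=\frac12\partial_rH$. For $r\ge3/4$ we have $\partial_r^2H\ge1$. The minimum $m(\theta)$ of $H$ over these $r$ satisfies $H_*-m(\theta)\ge\frac12\nu^2(1-\cos\theta)$. Outside $\mathcal C$, therefore,

$$(\partial_rH)^2\ge2(H-m)\ge\tfrac12\nu^2\sin^2\theta .$$

For $\nu\le r\le3/4$ we have $|\partial_rH|\ge\nu/2$. In both ranges the radial component is at most $2\nu|X_\theta|$ in modulus. With $\beta=(1+|\kappa|)/2<1$, equation (7) gives

$$
H(a)'=-\mu\nu X_\theta\,(r+\vartheta),\qquad|\vartheta|\le\beta|b|, \tag{8}
$$

for $a\notin\mathcal C$ and $r\ge\nu$. Here $X_\theta$ is positive in the outer region and negative in the inner one.

Suppose that a cavity visits the outer region on $\Lambda$, and maximize $H$ over all such visits of either cavity. At the maximum, (8) gives $|b|\ge r/\beta$. For small $\nu$ this places $b$ in the outer region with $H(b)>H(a)$, a contradiction. Hence $|a_j|\le1+C\nu$ on $\Lambda$.

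Fix $\beta'\in(\beta,1)$. Let $\mathcal A$ be the part of the inner region where $H<\frac14(1-\beta'^2)^2$, and let $\mathcal D$ be the rest of that region. In $\mathcal A$ we have $r>\beta'>\beta|b|$, so $H'>0$ and level curves are crossed only inward. By Poincaré recurrence the open set $\{a\in\mathcal A\}$ has measure zero, so it misses $\Lambda$. By ergodicity, each cavity lies in $\mathcal C$ on all of $\Lambda$ or in $\mathcal D$ on all of $\Lambda$.

At $a_*$ the velocity is proportional to $-a_*+i\kappa b$, whose real part is at most $-c$. The Hessian of $H$ there is $\operatorname{diag}(4,0)+O(\nu^2)$. An orbit through $a_*$ would thus enter $\mathcal A$, so $a\ne a_*$ on $\Lambda$.

On $\mathcal D$, the radius is bounded away from 1 and $H=\frac12(1-r^2)^2+O(\nu^2)$. If both cavities lie in $\mathcal D$, minimize $H(a_j)$ over $\Lambda$ and $j$. At the minimum, (8) gives $r<\nu$ or $r\le\beta|b|$, while $H(b)\ge H(a)$ gives $|b|^2\le r^2+C\nu^2$. Hence $r\le C\nu$ there.

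If $a\in\mathcal D$ and $b\in\mathcal C$, minimize $H(a)+2\varepsilon\kappa\operatorname{Re}(\bar ab)$ instead. Its derivative is $-2\varepsilon[\operatorname{Im}(\bar aa')-\kappa\operatorname{Re}(\bar ab')]$, and $b'=O(1)$. At the minimum we get $r^2(1-r^2)\le C\nu r$, so again $r\le C\nu$.

In either case every cavity in $\mathcal D$ has $H\ge\frac12-C\nu^2$ on all of $\Lambda$, and is therefore dark. ∎

A bright cavity has a single-valued phase $x\in(0,2\pi)$ on $\Lambda$, so $\langle x'\rangle=0$. Set $S_j=\langle\operatorname{Im}(\bar a_ja_j')\rangle$. Averaging (7) gives

$$
S_j=-\kappa\langle\operatorname{Re}(\bar a_ka_j')\rangle,\qquad S_1+S_2=0 . \tag{9}
$$

For a bright cavity, $S_j=\nu\langle y_jx_j'\rangle$. The next lemma bounds such averages by squared velocities.

**Lemma 2.** *Let $z$ collect the coordinates of the bright cavities. Suppose that $z'=Y(z)+\mathcal R$ on $\Lambda$, where $Y$ is $o(1)$-close in $C^1$ to the field of uncoupled pendula on the box $-1\le x_j\le2\pi+1$, $|y_j|\le3$. Then every $C^1$ one-form $G$ on this box satisfies*

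$$|\langle G(z)\cdot z'\rangle|\le C\|G\|_{C^1}\,\big\langle|z'|(|z'|+|\mathcal R|)\big\rangle .$$

*Proof.* The zeros of $Y$ lie near the points with $x_j\in\{0,\pi,2\pi\}$ and $y_j=0$, and they are uniformly nondegenerate. The distance to them is thus at most $C|Y|$. Using cut-off linear functions, choose $F$ with $dF=G$ at these zeros and $\|F\|_{C^2}\le C\|G\|_{C^1}$. Then $|G-dF|\le C\|G\|_{C^1}|Y|$, while $\langle dF\cdot z'\rangle=0$. ∎

*Proof of Theorem (a).* For a dark cavity, write (4) as

$$a=\tfrac12\nu^2+|a|^2a+i\varepsilon a+\varepsilon\kappa b+i\nu a' .$$

Let $\alpha(b)$ be the small solution of this equation with the last term omitted. Then $\alpha=O(\nu^2)$, and its derivatives in $b$ are $O(\varepsilon)$. The difference $w=a-\alpha(b)$ obeys $w=i\nu a'+O(\nu^2)|w|$, and so

$$
w=i\nu a'+O(\nu^3)|a'| . \tag{10}
$$

Suppose first that both cavities are dark, and let $a_0=\alpha(a_0)$ be the small symmetric equilibrium. The same subtraction gives $a_j-a_0=i\nu a_j'+O(\nu^3)(|a_1'|+|a_2'|)$. Therefore

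$$0=S_1+S_2=-\nu\,(1+O(\nu^2))\,\langle|a_1'|^2+|a_2'|^2\rangle ,$$

and $\Lambda$ is an equilibrium.

Otherwise let $z=(x,y)$ collect the bright coordinates, and put $M^2=\langle|z'|^2\rangle$. Put $N^2=\langle|a'|^2\rangle$ if there is a dark cavity $a$, and $N=0$ if there is none. A dark field enters (5) linearly, with a factor $\mu$. Replacing it by $\alpha(b)$ shows that Lemma 2 applies with $\mathcal R=O(\mu|w|)$. Averages of one-forms are thus at most $C\|G\|_{C^1}M(M+N)$.

We claim that $N\le CM$. If $a$ is dark, insert $a=\alpha+w$ and integrate by parts:

$$
\begin{aligned}
S_a&=\langle\operatorname{Im}(\bar wa')\rangle-\langle\operatorname{Im}(\bar\alpha'\alpha)\rangle-\langle\operatorname{Im}(\bar\alpha'w)\rangle\\
&=-\nu(1+O(\nu^2))N^2+O(\varepsilon)M(M+N).
\end{aligned}
$$

Also $|S_a|=|S_b|=\nu|\langle yx'\rangle|\le C\nu M(M+N)$. Hence $N^2\le CM(M+N)$, which proves the claim.

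Differentiating (5) gives $x_j''=y_j'$ and $y_j''=x_j'\cos x_j$, up to errors of root mean square $o(1)M$. The identity $\langle(x'\cdot y')'\rangle=0$ then yields $\langle|y'|^2\rangle\le\langle|x'|^2\rangle+o(1)M^2$, so that $\langle|x'|^2\rangle\ge M^2/3$. By (5), $y=x'+\nu G(z)+O(\mu\nu|w|)$ with $G$ bounded in $C^1$. Lemma 2 now gives

$$
\langle y\cdot x'\rangle=\langle|x'|^2\rangle+O(\nu)M^2\ge M^2/4 . \tag{11}
$$

If both cavities are bright, (9) and (11) force $M=0$.

If $a$ is dark and $b$ is bright, (11) says that $S_b\ge\nu M^2/4$. On the other hand, $S_b=-\kappa\langle\operatorname{Re}(\bar ab')\rangle$. By Lemma 2 the part $\alpha$ of $a$ contributes $O(\nu^2)M^2$. By (10) the part $w$ contributes $-\kappa\nu\langle\operatorname{Re}(\overline{ia'}\,b')\rangle+O(\nu^3)M^2$. Finally,

$$
\langle\operatorname{Re}(\overline{ia'}\,b')\rangle=\langle\operatorname{Re}(\overline{i\alpha'}\,b')\rangle-\langle\operatorname{Re}(\overline{iw}\,b'')\rangle=O(\nu)M^2,
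$$

because $|b''|\le C(|z'|+|a'|)$. Thus $S_b=O(\nu^2)M^2$, and again $M=N=0$.

Every ergodic measure therefore sits on an equilibrium. Ergodic decomposition and the variational principle complete the proof. ∎

For stronger coupling a new mechanism becomes available. A cavity that follows the forward separatrix gains the energy $2\pi\mu$ from the torque, and on its own it would run away. If the other cavity passes with a suitable delay, it can absorb this energy, so that the first comes to rest at the next saddle. The second cavity then swings back and forth until the damping has removed the surplus, and the process can start again.

To quantify the exchange, note that $W=P'$ with $P(s)=\int[1-\cos(q(\tau)-q(\tau-s))]\,d\tau$. With $\xi=s/2$,

$$
\sin\frac{q(\tau+\xi)-q(\tau-\xi)}2=\frac{2\sinh\xi\,\cosh\tau}{\cosh^2\tau+\sinh^2\xi}.
$$

Integration with the substitution $\tanh\tau$ gives $P=8(\tanh^2\xi+\xi\tanh\xi\,\operatorname{sech}^2\xi)$. Writing $\varsigma=\tanh\xi$, we obtain

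$$
\begin{aligned}
W&=4(1-\varsigma^2)\big[3\varsigma+\xi(1-3\varsigma^2)\big],\\
W'&=8(1-\varsigma^2)\big[1-3\varsigma^2-\xi\varsigma(2-3\varsigma^2)\big].
\end{aligned}
$$

The function $W$ is odd. Since $W(\ln3)=\frac92+\frac38\ln3>4.911$, we have $\kappa_*<1.28$.

For $s>0$, the equation $W'=0$ reads $\xi\varsigma=1-1/(2-3\varsigma^2)$. It has exactly one root on each side of $\varsigma^2=2/3$, since the left side increases and the right side decreases. So $W$ rises to its maximum, falls to a negative minimum, and then rises to zero. Each value in $(0,\max_{s>0}W)$ is taken exactly twice on $s>0$, with $W'\ne0$.

Now let $|\kappa|>\kappa_*$, and fix $d\in(0,1)$ with $2\pi+d<|\kappa|\max_{s>0}W$. Each of the equations

$$
\kappa W(s)=-2\pi,\qquad\kappa W(s)=-2\pi-d \tag{12}
$$

has two simple roots with sign opposite to that of $\kappa$. We label them by $b=\pm$. All four roots are distinct.

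Write (5) as $z_j'=X_0(z_j)+\mu g(z_j,z_k)$, where $X_0$ has the Hamiltonian $E=(H-H_*)/\nu^2$. Its saddles lie at $x\in2\pi\mathbb Z$ and have eigenvalues $\pm\lambda$, with $\lambda\to1$ as $\nu\to0$. At each saddle choose linear coordinates $(u,v)$ in which

$$X_0=(\lambda u,-\lambda v)+O(u^2+v^2),\qquad E=-uv+\text{cubic terms}.$$

We take them continuous in $\nu$, and equal to $(x\pm y)/\sqrt2$ for the saddle $x=0$ at $\nu=0$. Define the scaled coordinates $(U,V)=(u,v)/\sqrt\mu$, and define $T$ by $e^{-\lambda T}=\sqrt\mu$.

**Lemma 3.** *Consider the time-$2T$ map of (5), from scaled coordinates at $x_1=x_2=0$ to scaled coordinates at $x_1=x_2=2\pi$. As $\mu,\nu\to0$, it converges in $C^1$ on compact subsets of $\{U_1,U_2>0\}$ to the map given by*

$$
\bar V_j=-\frac{32}{U_j},\qquad-\bar U_j\bar V_j=-U_jV_j+2\pi+\kappa W\Big(\log\frac{U_j}{U_k}\Big). \tag{13}
$$

*If the passage occupies $-T\le\tau\le T$, then $z_j$ stays $o(1)$-close to $(q,q')(\tau-s_j)$, where $U_j=\sqrt{32}\,e^{-s_j}$.*

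*Proof.* Let $Z(s,E)$ be the point that the flow of $X_0$ reaches in time $s$ from the point with $x=\pi$, $y>0$ and energy $E$. Start (5) at $z_j(0)=Z(-s_j,\mu\eta_j)$, with $p=(s_1,s_2,\eta_1,\eta_2)$ in a compact set, and put $q_j(\tau)=Z(\tau-s_j,0)$.

The matrix $DX_0(q_j)$ tends exponentially to its value at the saddle, so its propagator is bounded by $Ce^{\lambda|\tau-\tau'|}$. The difference $\Delta_j=z_j-q_j$ obeys $\Delta_j'=DX_0(q_j)\Delta_j+O(|\Delta_j|^2+\mu)$, and $\partial_pq_j=O(e^{-\lambda\tau})$. Variation of constants, applied to this equation and to its $p$-derivative, gives

$$
|\Delta_j|+|\partial_p\Delta_j|\le C\mu e^{\lambda\tau}\le Ce^{-\lambda\tau},\qquad0\le\tau\le T .
$$

The estimate closes because the nonlinear terms have relative size $\mu e^{\lambda T}=\sqrt\mu$. In particular, the scaled coordinates at time $T$ are bounded in $C^1$.

Next, $E(z_j(T))/\mu=\eta_j+\int_0^TdE(z_j)\cdot g\,d\tau$. The integrand and its $p$-derivatives are $O(e^{-\lambda\tau})$. By dominated convergence, this expression tends in $C^1$ to $\eta_j^+$, where

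$$
\eta_j^\pm=\eta_j+\int_0^{\pm\infty}q'(\tau-s_j)\big[1+\kappa\sin\big(q(\tau-s_j)-q(\tau-s_k)\big)\big]d\tau .
$$

Similarly, $(e^{\lambda\tau}v_j)'=O(e^{-\lambda\tau}+\mu e^{\lambda\tau})$ in $C^1$. For any fixed $\tau_0$ this gives

$$V_j(T)=e^{\lambda\tau_0}v_j(\tau_0)+O(e^{-\lambda\tau_0}+\sqrt\mu).$$

Letting first $\mu,\nu\to0$ and then $\tau_0\to\infty$, we find $V_j(T)\to-\sqrt{32}\,e^{s_j}$ in $C^1$. Since $E/\mu=-UV+O(\sqrt\mu)$, we also have $-U_jV_j\to\eta_j^+$ at time $T$.

In backward time the same argument gives $U_j\to\sqrt{32}\,e^{-s_j}$ and $-U_jV_j\to\eta_j^-$ at time $-T$. This limit is a diffeomorphism from $p$-space onto $\{U_1,U_2>0\}$, so the inverse maps also converge in $C^1$ on compact sets. Composing, and using $\eta_j^+-\eta_j^-=2\pi+\kappa W(s_k-s_j)$, we obtain (13). ∎

Let $S$ exceed the moduli of the four roots of (12) by at least 1, and put $L=32e^S$ and $U_0=\sqrt{4\pi+d}$. A *ready curve for cavity $j$* is a curve in the section $\{U_k=V_k\}$, in scaled coordinates at $x_1=x_2=0$, with two properties. It is a graph over $U_j\in[-L,L]$, and the functions $V_j$ and $U_k-U_0$ have $C^1$ norm at most a small constant $\chi$.

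Apply (13) to the ready curve with $V_j=0$ and $U_k=U_0$, at the point $U_j=U_0e^s$. The outgoing energies $-\bar U\bar V$ of cavities $j$ and $k$ are

$$2\pi+\kappa W(s)\qquad\text{and}\qquad-2\pi-d-\kappa W(s).$$

At a root of the first equation in (12), cavity $j$ lands on the saddle and cavity $k$ has energy $-d$. At a root of the second, the roles are exchanged. In each case the coordinate $\bar U$ of the landing cavity has a simple zero.

Fix small disjoint intervals around the four roots, not containing 0, and then fix $\chi$ small. By Lemma 3, the part of any ready curve over each interval is mapped onto a curve that contains a *landing arc*. If cavity $j$ now denotes the one that lands, this is a graph over an interval $|U_j|\le U_{\rm l}$, with slopes at most $C$, on which

$$
|V_j|\le\frac L2,\qquad|U_jV_j|\le\frac d6,\qquad-C\le U_k,V_k\le-c,\qquad|U_kV_k-d|\le\frac d6 . \tag{14}
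$$

The constant $U_{\rm l}>0$ depends only on $\kappa$. Thus every ready curve produces a landing arc for each symbol $(j,b)$. The next lemma closes the cycle.

**Lemma 4.** *Take a landing arc for cavity $j$, and subtract $2\pi$ from $x_j$. The flow carries a subarc onto a ready curve for cavity $j$, in a time at most $C\nu^{-1}\log(1/\mu)$. Meanwhile $z_j$ stays within $C\sqrt\mu$ of the saddle, and $x_k$ stays in $(0,2\pi)$.*

*Proof.* Errors of $o(1)$ in the energy balance could accumulate over the many swings involved, so we use an exact identity. Define the energy deficit

$$
Q=x_1+x_2-\frac{E(z_1)+E(z_2)}\mu-\kappa\big[\rho_1\rho_2\cos(x_1-x_2)-a_*^2\big].
$$

System (5) reads $x_i'=-\mu\,\partial Q/\partial y_i$ and $y_i'=\mu\,\partial Q/\partial x_i-\mu\nu y_i$ for $i=1,2$. Hence

$$
Q'=\nu\,(y_1x_1'+y_2x_2') . \tag{15}
$$

By (14), initially $|Q-2\pi-d|\le d/3+o(1)$. We say that the orbit *waits* as long as $|U_j|<L$ and $2\pi+d/2<Q<5\pi$.

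*The resting cavity.* During the wait, $U_j'=\lambda U_j+O(\sqrt\mu)$ and $V_j'=-\lambda V_j+O(\sqrt\mu)$. It follows that

$$V_j=V_j(0)e^{-\lambda\tau}+o(1),\qquad|U_jV_j|\le d/6+o(1).$$

The levels $U_j=\pm L$ are crossed transversally and outward. The two ends of the arc leave through opposite levels in bounded time.

*The swinging cavity.* The definition of $Q$ gives $E(z_k)=O(\mu)$. Take discs of a small fixed radius $r_0$ around the saddles at $x=0$ and $x=2\pi$. In these discs it gives, more precisely,

$$E(z_k)/\mu\le-d/2+d/6+O(r_0)+o(1)\le-d/4 .$$

So $z_k$ cannot pass either saddle, and $u^2+v^2\ge c\mu$ in the discs. There $F=u^2-v^2$ satisfies

$$F'\ge u^2+v^2\ge\max(|F|,c\mu).$$

Each visit to a disc therefore lasts at most $C\log(1/\mu)$, and a complete visit contains exactly one *turning point*, where $F=0$. During a visit,

$$\int\sqrt{u^2+v^2}\,d\tau\le\int|F|^{-1/2}dF\le4r_0 .$$

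Outside the discs, $z_k$ follows the backward and the forward separatrix alternately, at distance $O(\mu)$ and for a bounded time.

Call the motion between consecutive turning points a *swing*. Over a swing, $\int y_kx_k'\,d\tau=8+O(r_0)+o(1)$, because $\int q'^2d\tau=8$. The resting cavity contributes $O(\sqrt\mu\log(1/\mu))$ to the integral in (15). For small $r_0$, each swing thus raises $Q$ by an amount between $7\nu$ and $9\nu$. Within a swing $Q$ varies by $O(\nu)$. In particular, the wait never ends at the lower bound on $Q$.

*Tangent vectors.* Transport the tangent vector of the arc by the linearized flow, and denote its components by $\delta u_j$, $\delta v_j$ and $\delta z_k$. Put

$$R=\frac{|\delta v_j|+|\delta z_k|}{|\delta u_j|},$$

with Euclidean norms in the $(u,v)$ basis. Initially $R\le C$.

Let $\sigma(z)\ge0$ be the largest eigenvalue of the symmetric part of the traceless matrix $DX_0(z)$ in this basis. It is Lipschitz, it equals $\lambda$ at the saddles, and it equals $\cos^2(x/2)$ when $\nu=0$. The variational equations give

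$$
R'\le\big(\sigma(z_k)-\lambda\big)R+C\sqrt\mu\,(1+R)^2 .
$$

Since $\int\sin^2(q/2)\,d\tau=2$, the integral of $\sigma-\lambda$ over a swing is $-2+O(r_0)+o(1)$. Over any part of a swing it is at most $O(r_0)+o(1)$. Hence $R$ stays bounded, $\delta u_j$ never vanishes, and each swing replaces $R$ by at most $R/2+o(1)$. After $c/\nu$ swings we have $R=o(1)$.

*Choice of the subarc.* The points whose wait ends at $U_j=L$ with $Q<5\pi$ form an open subset of the arc, and so do those for $U_j=-L$. These sets are disjoint and each contains one end. Some point $p_0$ thus lies in neither, and it waits until $Q=5\pi$.

Number its turning points in the disc at $x=0$, and let the $n$th be the first with $Q\ge4\pi+d$. Then $c/\nu\le n\le C/\nu$, and $Q=4\pi+d+O(\nu)$ at this turning point. Let $I$ be the maximal open interval around $p_0$ on which the wait lasts beyond the $n$th such turning point. The time of that turning point is smooth on $I$, by transversality.

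The derivative of this time is $-(\delta U_k-\delta V_k)/(U_k'-V_k')$, which is $O(R)|\delta U_j|$. The scaled velocity there is bounded. The image of $I$ in the section $\{U_k=V_k\}$ is therefore a graph over $U_j$ with slopes $o(1)$.

On this graph $V_j=o(1)$ and $Q=U_k^2+o(1)$. Comparison with $p_0$ gives $U_k=U_0+o(1)$ on the whole graph, so $Q$ stays well below $5\pi$ along all these orbit segments.

The endpoints of $I$ are interior to the arc, since the ends of the arc leave in bounded time. At an endpoint, the wait must therefore end with $|U_j|=L$ exactly at the $n$th turning point: an earlier exit would be transversal and would persist inside $I$. The graph thus extends over all of $[-L,L]$. For large $K$ it is a ready curve. ∎

*Proof of Theorem (b).* By Lemmas 3 and 4, every ready curve contains, for each symbol $(j,b)$, a compact subarc that the flow carries onto a ready curve for cavity $j$. By nested intervals, every one-sided sequence of symbols is realized by an orbit that starts on a given ready curve.

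To read the symbols from the orbit, use the section

$$
\Pi=\{0<x_1,x_2<2\pi,\quad x_1+x_2=2\pi,\quad y_1,y_2>\operatorname{sech}(S/2)\},
$$

with phases taken modulo $2\pi$. During a wait $y_j=o(1)$, so the orbit stays away from $\Pi$. By Lemma 3, each passage crosses $\Pi$ once and transversally, at $x_1=q(\pm s/2)+o(1)$. Here $s$ lies in one of the four chosen intervals, and the sign indicates which cavity was resting.

The four roots are distinct and of one sign. The crossings therefore lie in eight disjoint compact pieces of $\Pi$, which record the previous landing cavity and the new symbol $(j,b)$. The cavity that lands rests at $x=2\pi$ and later departs forward, while the other stays in $(0,2\pi)$. This is the slip described in the theorem.

Let $\Omega$ be the set of limit points of the constructed orbits at times tending to infinity. It is compact and invariant. Its orbits are locally uniform limits of constructed ones, so they cross $\Pi$ in the same way, with gaps at most $C\nu^{-1}\log(1/\mu)$ in $\tau$. Their coding is continuous because the pieces are disjoint. It is onto, because we can realize any two-sided sequence from index $-N$ onward and let $N\to\infty$.

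The return map thus has entropy at least $\log4$. In the time $t$, the return time is at most

$$\frac{C\log(1/\mu)}{\nu^2|\delta|}=\frac C2\,\mu\log(1/\mu).$$

Abramov's formula [14] says that the entropy of a flow is that of its return map divided by the mean return time. Together with the variational principle, it gives the stated bound.

Finally, take an ergodic measure on $\Omega$ with positive entropy. It has a positive Lyapunov exponent $\lambda_1$ by Ruelle's inequality [15], and a zero exponent along the flow. The vector field (1) is a Hamiltonian field minus the identity, so its Lyapunov spectrum is symmetric about $-1$ [16]. The spectrum is therefore $\lambda_1,\,0,\,-2,\,-2-\lambda_1$. For a smooth flow, a compactly supported ergodic measure with positive entropy and a single zero exponent implies a horseshoe, and hence infinitely many periodic orbits [17]. ∎

The construction yields both symmetry types of chaos at the same parameter values. If we allow only $j_n=1$, the free choice of $b_n$ gives a chaotic set on which cavity 1 slips forever and cavity 2 never does. This set is disjoint from its mirror image, because the two meet $\Pi$ in different pieces. If we allow all sequences, the slips switch between the cavities in every possible order. Localization here concerns the phase, whereas in [4,5] it concerns the intensity; on $\Omega$ both intensities are $|\delta|(1+O(\nu))$.

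To conclude, the onset of chaos in the wedge (2) is bracketed by the couplings $|\kappa|=1$ and $|\kappa|=\kappa_*<1.28$, that is, by $|J|=0.5\gamma$ and $|J|=0.64\gamma$. Below the first value there are no periodic orbits. Above the second there are horseshoes for either sign of the tunneling, and their entropy is at least $c|\delta|/\log|\delta|$ along the upper edge of the wedge. The range $1\le|\kappa|\le\kappa_*$ remains open. We have not made $K$ explicit or shown that $\Omega$ is attracting, so the theorem does not certify the particular attractors computed in [4,5] at moderate detuning.

---

[1] B. Cao, K. W. Mahmud and M. Hafezi, Phys. Rev. A **94**, 063805 (2016).

[2] W. Casteels and C. Ciuti, Phys. Rev. A **95**, 013812 (2017).

[3] B. Garbin *et al.*, *Spontaneous symmetry breaking in a coherently driven nanophotonic Bose-Hubbard dimer*, arXiv:2108.01655.

[4] A. Giraldo, B. Krauskopf, N. G. R. Broderick, J. A. Levenson and A. M. Yacomotti, *The driven-dissipative Bose-Hubbard dimer: phase diagram and chaos*, arXiv:1910.09708.

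[5] A. Giraldo, N. G. R. Broderick and B. Krauskopf, *Chaotic switching in driven-dissipative Bose-Hubbard dimers: when a flip bifurcation meets a T-point in $\mathbb R^4$*, arXiv:2105.04694.

[6] J. Yelo-Sarrión *et al.*, *Self-pulsing and chaos in the asymmetrically-driven dissipative photonic Bose-Hubbard dimer: a bifurcation analysis*, arXiv:2202.04066.

[7] G. Kovačič and S. Wiggins, Physica D **57**, 185 (1992).

[8] E. Kenig, Y. A. Tsarin and R. Lifshitz, Phys. Rev. E **84**, 016212 (2011).

[9] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[10] A. Delshams, P. Gutiérrez and J. R. Pacha, arXiv:1201.0078.

[11] P. J. Holmes and J. E. Marsden, Commun. Math. Phys. **82**, 523 (1982).

[12] S. W. Akingbade, M. Gidea and T. M-Seara, *Arnold diffusion in a model of dissipative system*, arXiv:2206.14878.

[13] C. Bonatti and L. J. Díaz, Ann. of Math. **143**, 357 (1996).

[14] L. M. Abramov, Dokl. Akad. Nauk SSSR **128**, 873 (1959).

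[15] D. Ruelle, Bol. Soc. Brasil. Mat. **9**, 83 (1978).

[16] U. Dressler, Phys. Rev. A **38**, 2103 (1988).

[17] Z. Lian and L.-S. Young, J. Amer. Math. Soc. **25**, 637 (2012).
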